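\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\ii{{\mathcal I}}
\def\Cl{\operatorname{Cl}}
\def\BNef{\operatorname{BNef}}

\begin{document}

\title{Minimal generators of Cox rings of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cox ring of any complex projective K3 surface is generated in degrees which are classes of $(-2)$-curves or sums of at most two elements of the Hilbert basis of the nef cone, apart from six types of ramification classes of double covers. For these we decide exactly when a generator is needed. The bound two is optimal. We then compute the number of generators in every degree outside an explicit set of ample classes, each of which is a sum of at most four indecomposable effective classes. The results are applied to the thirty degrees left undecided by Artebani, Correa Deisler and Laface in Picard number three.
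\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety whose divisor class group is free of finite rank. The sections of all its line bundles form the Cox ring \cite{ADHL}
\[
R(X)=\bigoplus_{[D]\in \Cl(X)}H^0(X,\oo_X(D)).
\]
If this algebra is finitely generated, $X$ is a Mori dream space and the generators serve as homogeneous coordinates on it. In any case the number $\mu(D)$ of elements of degree $[D]$ in a minimal homogeneous generating set does not depend on the set, and computing it is the first step towards a presentation of $R(X)$.

Here $X$ will be a K3 surface. Finite generation was characterized in \cite{AHL}, where the Cox rings of general double covers of del Pezzo surfaces are also computed, and Picard number two is studied in \cite{AHL,Ot}. The best general bound we know of is due to Artebani, Correa Deisler and Laface \cite[\S 2.2]{ACL}. It says that the degree of a generator is the class of a $(-2)$-curve, a sum of at most three elements of the Hilbert basis $\BNef(X)$ of the nef cone, or a class $2(F+F')$, where $F,F'$ are elliptic curves with $F\cdot F'=2$. This is the starting point for the computer calculations on Mori dream K3 surfaces of Picard number three and four in \cite{ACL,ACR}. A bound of the same kind for rational surfaces with nef anticanonical class is given in \cite{AP}.

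Our first result replaces three by the optimal value two and determines all the exceptions (Theorem \ref{three}). A sum of three or more non-zero nef classes can be the degree of a generator only in two cases. Either it is the ramification class of a double cover of a del Pezzo surface of degree at least six, or it is $3(2F+E)$, where $E$ is a section of an elliptic fibration $|F|$. In both cases we give a necessary and sufficient condition.

Our second result counts the generators, with no assumption on the Picard number or on finite generation. Degrees which are not ample are easily dealt with (Proposition \ref{nonample}). Among the ample classes we set aside the \emph{short} ones, which are certain sums of at most three indecomposable effective classes, together with one configuration of four $(-2)$-curves (Definition \ref{short}). For any other ample class $D$ the answer is as follows (Theorem \ref{count}). If $[D]\notin\BNef(X)$, then $\mu(D)=0$, except for ramification classes over del Pezzo surfaces satisfying the condition mentioned above. If $[D]\in\BNef(X)$, let $E_1,\dots,E_k$ be the curves with $2D\cdot E_i<D^2$. Then $\mu(D)=D\cdot E_1+1$ for $k=1$, while for $k\geq 2$ it is one or zero according to whether or not the $E_i$ have a common point. Base points of reducible members are used in \cite[\S 3.2]{ACL} and \cite[\S 1.4]{ACR} to show that a degree is necessary, and our theorem is a converse to that test.

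The incidence condition cannot be replaced by a condition on the Picard lattice (Example \ref{lines}). For short classes the formula can fail, and we do not compute $\mu$ in general. In Section \ref{rank3} we turn to the thirty degrees whose necessity is left open in \cite[Table 3]{ACL}. Eight of them are always necessary and fourteen never are. For the last eight we give a geometric criterion, which shows that they are not necessary on a very general surface.

As in \cite{ACL}, we start from the Koszul sequence of two curves. We combine it with the classical Cayley--Bacharach property of their intersection \cite{GH}, and with the device of moving $(-2)$-curves from one summand to another, familiar from the study of the Clifford index \cite{JK}.

\section{Preliminaries}

From now on $X$ is a projective K3 surface over $\cc$, and a \emph{curve} is reduced and irreducible. We write $H^i(D)$ for $H^i(X,\oo_X(D))$, $s_P$ for a defining section of an effective divisor $P$, and $\varphi_D$ for the map given by $|D|$. When only its class matters, we call a divisor effective if its class is.

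\subsection{Cox rings}

Let $D\not\sim 0$ be effective. A member of $|D|$ will be called \emph{reducible} if it is not a curve. Let $V_D\subseteq H^0(D)$ be the span of the sections defining reducible members, that is
\[
V_D=\sum_{C}s_CH^0(D-C),
\]
where $C$ runs over the curves not linearly equivalent to $D$. This is the part of degree $[D]$ of the square of the maximal homogeneous ideal of $R(X)$. By the graded Nakayama lemma, any minimal homogeneous generating set has exactly
\[
\mu(D)=\dim H^0(D)/V_D
\]
elements of degree $[D]$. Observe that $\mu(D)=0$ unless $|D|$ contains a curve.

A non-zero effective class is \emph{indecomposable} if it is not the sum of two non-zero effective classes, so that $V_D=0$. Similarly, $\BNef(X)$ is the set of non-zero nef classes which are not the sum of two non-zero nef classes. Both sets may be infinite.

\subsection{Linear systems on K3 surfaces}

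We say that a divisor is \emph{mobile} if it is linearly equivalent to a curve of non-negative square. The following facts can be found in \cite{SD} and \cite[Chapter 2]{Hu}. They will often be used without comment.

\begin{proposition}\label{sd}
\
\begin{enumerate}
\item If $M^2\geq -2$, then $M$ or $-M$ is effective.
\item A curve $C$ has $h^1(C)=0$, and it is either a $(-2)$-curve or mobile. Mobile divisors are base point free.
\item A mobile divisor $F$ with $F^2=0$ is primitive and defines an elliptic fibration. No base point free divisor has intersection one with $F$.
\item A non-zero nef divisor which is not mobile is linearly equivalent to $kF$ or to $kF+E$, where $k\geq2$, $|F|$ is an elliptic fibration and $E$ is a section. In the second case $h^1$ vanishes and the base locus is $E$.
\item Let $N$ be mobile with $N^2>0$. If $N\sim A+B$ with $A,B$ effective and non-zero, then $A\cdot B\geq 2$. The morphism $\varphi_N$ has degree at most two onto a normal surface. The degree is two only if $N^2=2$, or $N\cdot F=2$ for an elliptic curve $F$, or $N\sim 2B$ with $B^2=2$. If the degree is one and $N$ is ample, then $N$ is very ample.
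\end{enumerate}
\end{proposition}

\begin{lemma}\label{van}
If $h^1(M)=0$ and $C$ is a curve with $M\cdot C>0$, then $h^1(M+C)=0$. If $P,Q$ are distinct curves with $P\cdot Q\geq 2$, then $P+Q$ is mobile.
\end{lemma}

\begin{proof}
The first claim follows by restricting to $C$, since $\oo_C(M+C)=\omega_C(M)$ has no $H^1$. The divisor $P+Q$ is nef and has $h^1=0$. It is not of the form $kF+E$, since the members of this system have at least three components counted with multiplicity.
\end{proof}

\begin{lemma}\label{refl}
Let $N\sim A+B$, where $A,B$ are effective and non-zero and $B^2\geq-2$. Let $\Gamma\not\sim B$ be a $(-2)$-curve with $B\cdot\Gamma=-t<0$. Then $A'=A+t\Gamma$ and $B'=B-t\Gamma$ are effective and non-zero, and
\[
B'^2=B^2,\qquad A'^2=A^2+2tN\cdot\Gamma,\qquad A'\cdot B'=A\cdot B-tN\cdot \Gamma .
\]
\end{lemma}

\begin{proof}
The formulas are immediate. If $-B'$ were effective or zero, then $B$ would be a multiple of $\Gamma$, because $h^0(t\Gamma)=1$. Since $B^2\geq -2$, this would give $B\sim\Gamma$.
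\end{proof}

\begin{lemma}\label{nef}
Let $D\sim A_1+\dots+A_n$ be ample, where the $A_i$ are effective, non-zero and of non-negative square. Assume either that $n=2$, or that $n=3$ and $D\cdot C\geq2$ for every curve $C$. Then $D$ is a sum of $n$ non-zero nef divisors.
\end{lemma}

\begin{proof}
Choose such a decomposition with $\sum A_i^2$ maximal, which is possible since this sum is at most $D^2$. Suppose that $A_1\cdot\Gamma<0$ for a $(-2)$-curve $\Gamma$. By the hypothesis another summand, say $A_2$, has $A_2\cdot\Gamma\geq 2$. Then $A_1-\Gamma$ is effective and non-zero, $(A_1-\Gamma)^2\geq A_1^2$ and $(A_2+\Gamma)^2>A_2^2$. This contradicts maximality.
\end{proof}

\section{Bounding the degrees of the generators}

\subsection{Koszul type sequences and residues}

If $D$ is not mobile, then $\mu(D)=1$ when $D$ is a $(-2)$-curve and $\mu(D)=0$ otherwise. The remaining non-ample degrees are covered by the next statement, whose proof follows an argument used for rational surfaces in \cite[\S 2]{AP}.

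\begin{proposition}\label{nonample}
Let $D$ be mobile and not ample.
\begin{enumerate}
\item If $D^2=0$ and $|D|$ has $r$ reducible fibers, then $\mu(D)=\max\{0,2-r\}$.
\item If $D^2>0$ and $\Gamma$ is a curve with $D\cdot\Gamma=0$, then $\mu(D)=0$ if $D$ is linearly equivalent to a sum of two or more curves disjoint from $\Gamma$, and $\mu(D)=1$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is clear. In (ii) the subspace $s_\Gamma H^0(D-\Gamma)$ of $V_D$ is a hyperplane of $H^0(D)$, and a member of $|D|$ which does not contain $\Gamma$ is disjoint from it.
\end{proof}

Let $P,Q$ be distinct curves and let $Z=P\cap Q$ as a scheme. For any divisor $M$ there is an exact sequence
\begin{equation}\label{kos}
0\to\oo_X(M-P-Q)\to\oo_X(M-P)\oplus\oo_X(M-Q)\to \ii_Z(M)\to0 .
\end{equation}
It gives the following lemma, compare \cite[\S 2.1]{ACL}.

\begin{lemma}\label{koszul}
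If $P,Q\not\sim D$ and $h^1(D-P-Q)=0$, then $H^0(\ii_Z(D))\subseteq V_D$.
\end{lemma}

We regard $\oo_Z$ as a finite algebra and trivialize line bundles on $Z$. Given a space of sections $W$, we denote its image in $\oo_Z$ by $W|_Z$. The Cayley--Bacharach property takes the following form.

\begin{lemma}\label{res}
If $Z\neq\emptyset$, then $T=H^0(P+Q)|_Z$ is a hyperplane of $\oo_Z$ which contains no non-zero ideal.
\end{lemma}

\begin{proof}
Since $h^1(Q)=0$, the space $H^0(P+Q)$ surjects onto $H^0(\omega_P(Z))$. Thus $T$ is the kernel of the coboundary $\oo_Z\to H^1(\omega_P)=\cc$. A non-zero ideal contained in $T$ would give a sheaf $\omega_P\subsetneq\mathcal F\subseteq\omega_P(Z)$ such that $H^1(\omega_P)\to H^1(\mathcal F)$ is bijective. By Serre duality the inclusion $\omega_P\subset\mathcal F$ would split. This is impossible, since $\mathcal F$ is torsion free of rank one.
\end{proof}

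We will study the divisors which satisfy
\begin{equation}\tag{H}
\mu(D)>0\quad\text{and}\quad V_D\text{ has no base points.}
\end{equation}

\begin{lemma}\label{H}
Condition {\rm(H)} holds if $D$ is ample, $\mu(D)>0$ and $[D]\notin\BNef(X)$. Moreover {\rm(H)} implies the following.
\begin{enumerate}
\item $D$ is ample and $D\cdot C\geq2$ for every curve $C$.
\item If $P,Q\not\sim D$ are distinct curves with $h^1(D-P-Q)=0$, then $P\cdot Q\geq2$.
\item If $D\sim A+B$, where $A,B$ are nef and non-zero and $A$ is not mobile, then $D\sim 2F+2F'$ for two elliptic curves $F\not\sim F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim it is enough to write $D$, which is mobile, as a sum of two non-zero base point free divisors. Let $D\sim A+B$ with $A,B$ nef and non-zero, and suppose that $A\sim kF+E$ has base points. Then $D-F$ is nef, because $(D-F)\cdot E\geq0$. If it had base points, some elliptic curve $F'$ would satisfy $F'\cdot(D-F)=1$. Since $k\geq 2$, this gives $F'\cdot F\leq1$. Hence $F'\sim F$ and $D\cdot F=1$, which is impossible. Thus $D\sim F+(D-F)$ is as required.

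Now assume (H). Then $D$ is mobile, and $D^2>0$ since a proper subsystem of a pencil has base points. A curve $C$ with $D\cdot C\leq1$ would be smooth and rational. The space $V_D$ contains the kernel of $H^0(D)\to H^0(\oo_C(D))$, and having no base points it would surject onto $H^0(\oo_C(D))$. This would give $\mu(D)=0$, so (i) holds. Claim (ii) follows from Lemma \ref{koszul}.

In (iii) we have $A\sim kF$ or $A\sim kF+E$, and $D-2F$ is nef by (i). Applying (ii) to two fibers we find $h^1(D-2F)\neq0$, so that $D\sim 2F+lF'$ with $l\geq 2$ and $F'\not\sim F$. In the same way $h^1(D-2F')\neq0$, whence $l=2$.
\end{proof}

\begin{lemma}\label{triple}
Assume {\rm(H)} and let $D\sim P+Q+B$, where $P,Q$ are distinct curves and $B$ is mobile. Let $Z=P\cap Q$. Then:
\begin{enumerate}
\item $\mu(D)=1$, and $P\cdot Q$, $P\cdot B$, $Q\cdot B$ are at least two;
\item $V_D|_Z$ contains no non-zero ideal of $\oo_Z$;
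\item $H^0(B)|_Z$ has dimension one;
\item $P\cdot Q\leq P\cdot B$. If equality holds, then $\oo_P(B)\cong\oo_P(Q)$, and if moreover $B^2>0$, then $P\cdot Q=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (i) follow from Lemma \ref{H}(ii), applied to any two among $P$, $Q$ and a general member of $|B|$. By Lemma \ref{koszul} the space $V_D|_Z$ is a proper subspace of $\oo_Z$. It contains $U\cdot T$, where $U=H^0(B)|_Z$ and $T$ is the hyperplane of Lemma \ref{res}. Since $B$ is base point free, we can choose the trivialization so that $1\in U$. Then $V_D|_Z=T$, which proves (i) and (ii).

Write $T=\ker\tau$ and let $u\in U$. The functional $x\mapsto\tau(ux)$ vanishes on $T$, so it equals $c\tau$ for some $c\in\cc$. The ideal generated by $u-c$ is then contained in $T$. Hence $u=c$, proving (iii).

The image $W$ of $H^0(B)$ in $H^0(\oo_P(B))$ is base point free of positive degree, so $\dim W\geq2$. By (iii) the elements vanishing on $Z$ form a hyperplane of $W$. Thus $\oo_P(B-Q)$ has a non-zero section and $P\cdot Q\leq P\cdot B$. If equality holds, this bundle is trivial and $\dim W=2$, so that $\varphi_B$ maps $P$ onto a line with degree $P\cdot Q$. When $B^2>0$ the finite fibers of $\varphi_B$ have at most two points by Proposition \ref{sd}(v), and therefore $P\cdot Q=2$.
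\end{proof}

\subsection{Double covers of del Pezzo surfaces}

\begin{definition}
A divisor $D$ is of \emph{del Pezzo type} if $D\sim\pi^*(-K_Y)$ for a finite double cover $\pi:X\to Y$ of a smooth del Pezzo surface with $K_Y^2\geq4$. We denote the covering involution by $\iota$.
\end{definition}

In this case $[D]$ is the class of the ramification curve and $D^2=2K_Y^2$. When $\Cl(X)=\pi^*\Cl(Y)$ it is known to be the degree of a generator \cite{AHL}. In general we have the following criterion, which for $Y=\pp^2$ completes a lemma in \cite[\S 3.2]{ACL}.

\begin{proposition}\label{dp}
If $D$ is of del Pezzo type, then $\mu(D)\leq1$. Equality holds if and only if
\begin{itemize}
\item[$(*)$] every curve $C$ with $2D\cdot C\leq D^2$ and $\iota(C)\neq C$ is a $(-2)$-curve such that $C+\iota(C)\sim D$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w$ define the ramification curve. For any divisor $M$ on $Y$ we have
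\begin{equation}\label{eig}
H^0(\pi^*M)=\pi^*H^0(Y,M)\oplus w\,\pi^*H^0(Y,M+K_Y).
\end{equation}
The space $H^0(Y,-K_Y)$ is spanned by reducible members, since either $Y$ is toric or its Cox ring is generated by the sections of the $(-1)$-curves \cite{BP}. Hence $\mu(D)\leq1$, with equality if and only if every reducible member of $|D|$ is a pull-back.

Assume $(*)$ and let $\Delta\in|D|$ be reducible. It has a component $C$ with $2D\cdot C\leq D^2$. Put $c=\pi(C)$. If $\iota(C)=C$, then $C=\pi^*c$, and $\Delta-C$ is a pull-back by \eqref{eig} with $M=-K_Y-c$. Otherwise $\Delta=C+\iota(C)=\pi^*c$. Thus $\mu(D)=1$.

Conversely, assume $\mu(D)=1$ and let $C\neq\iota(C)$ be a curve with $2D\cdot C\leq D^2$. Then $(D-C)^2\geq C^2\geq-2$, so $C$ is a component of a reducible member of $|D|$. This member is a pull-back, so $M=-K_Y-c$ is effective, where $c=\pi(C)$. If $M\sim0$, then $C+\iota(C)$ is the only member of $|D|$ containing $C$. Hence $h^0(\iota(C))=1$ and $C$ is a $(-2)$-curve, as required.

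Suppose that $M\not\sim0$. Then $p_a(c)=h^0(Y,-M)=0$, so that $C\cong c\cong\pp^1$ and $c\cdot M=2$. We claim that $H^0(Y,-K_Y)$ surjects onto $H^0(\oo_c(-K_Y))$. This is clear if $c$ is a $(-1)$-curve, so let $c$ be nef. A $(-1)$-curve $e$ with $M\cdot e<0$ is a component of $M$, whence $c\cdot e\leq2$ and $M\cdot e=1-c\cdot e\geq-1$. Thus $M-K_Y$ is nef and big, $h^1(Y,M)=0$ by Kawamata--Viehweg vanishing, and the claim follows. Therefore some section $w-\pi^*f$ vanishes on $C$. It defines a reducible member which is not a pull-back, a contradiction.
\end{proof}

The next lemma is the source of all the double covers which appear below.

\begin{lemma}\label{cover}
Assume {\rm(H)} and $D^2\geq8$. If there are mobile divisors $P,Q\not\sim D$ with $P\cdot Q=2$ and $h^1(D-P-Q)=0$, then $D$ is of del Pezzo type.
\end{lemma}

\begin{proof}
General members of $|P|$ and $|Q|$ meet in two points $Z=\{x,x'\}$, and $x$ is a general point of $X$. By Lemma \ref{koszul} and (H) we have $H^0(\ii_Z(D))\subsetneq V_D\subsetneq H^0(D)$. Thus $V_D$ is a hyperplane, and $x,x'$ are separated by $H^0(D)$ but not by $V_D$.

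Write $D^2=2g-2$ and let $\psi:X\to\pp^{g-1}$ be the finite morphism given by $V_D$. It factors through $\varphi_D$, and $\deg\psi>\deg\varphi_D$. Its image is a non-degenerate surface, so $\deg\psi\leq(2g-2)/(g-2)<3$. Hence $\deg\psi=2$ and $D$ is very ample. The covering involution $\iota$ of $\psi$ is biregular since $X$ is minimal. It acts on $H^0(D)$ with invariant subspace $V_D$. Its fixed locus in $\pp^g$ consists of a hyperplane and of the point defined by $V_D$, which is not on $X$. So the fixed scheme of $\iota$ on $X$, which is smooth, is a member of $|D|$. The quotient $\pi:X\to Y$ is then a smooth surface with $\pi^*(-K_Y)\sim D$.
\end{proof}

\subsection{Sums of three nef divisors}

We call \emph{special quadruple} a set of four distinct $(-2)$-curves whose six pairwise intersections are all equal to one subscheme of length two.

\begin{lemma}\label{four}
Assume {\rm(H)} and let $D\sim C_1+C_2+C_3+C_4$, where the $C_i$ are curves with $C_1\neq C_2$, $C_3\neq C_4$, $C_1\cdot C_2\geq2$ and $C_3\cdot C_4\geq2$. Then either $D$ is of del Pezzo type or the $C_i$ form a special quadruple.
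\end{lemma}

\begin{proof}
Replace the mobile $C_i$ by general members of their linear systems. The divisors $A=C_1+C_2$ and $B=C_3+C_4$ are mobile by Lemma \ref{van}, and $D^2\geq 8$ by Lemma \ref{H}(i).

We first show that the four curves are distinct. Otherwise we can assume that $C_1=C_3=E$ is a $(-2)$-curve. Since $h^1(C_2)=h^1(C_4)=0$, both $|A|$ and $|B|$ cut complete linear systems on $E\cong\pp^1$. Thus $V_D$ surjects onto $H^0(\oo_E(D))$. As it contains $s_EH^0(D-E)$, we get $\mu(D)=0$, against (H).

Assume now that $C_i\cdot C_j>0$ for all $i\neq j$. Then $h^1(C_i+C_j)=0$ for all $i\neq j$, so these intersection numbers are at least two by Lemma \ref{H}(ii). The hypotheses are thus symmetric in the four curves. Let $Z=C_1\cap C_2$. Sequence \eqref{kos} with $M=D-C_3$ gives $H^1(\ii_Z(D-C_3))=0$, because
\[
h^1(C_1+C_4)=h^1(C_2+C_4)=h^2(C_4)=0.
\]
Hence $V_D|_Z$ contains the ideal $s_{C_3}\oo_Z$, and $Z\subseteq C_3$ by Lemma \ref{triple}(ii). By symmetry $C_i\cap C_j=Z$ for all $i\neq j$. No $C_i$ is mobile, since a general member would miss the intersection of two of the other curves. Finally $H^0(B)|_Z$ is a hyperplane by Lemma \ref{res} and has dimension one by Lemma \ref{triple}(iii). So $Z$ has length two and the quadruple is special.

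In the remaining case we can assume that $C_1\cdot C_3=0$. By Lemma \ref{H}(ii) we have $h^1(C_2+C_4)\neq0$, so $C_2\cdot C_4=0$. Lemma \ref{triple}(i) gives $C_1\cdot C_4=C_1\cdot B\geq2$ and $C_2\cdot C_3=C_2\cdot B\geq2$. The hypotheses are thus invariant under cyclic permutations of the indices. Lemma \ref{triple}(iv) gives $C_1\cdot C_2\leq C_1\cdot C_4$, and going around the cycle we see that the four numbers $C_i\cdot C_{i+1}$ have a common value $m$. If $m\geq3$, then $B^2>0$, contradicting the last claim of Lemma \ref{triple}(iv). So $m=2$.

We conclude by Lemma \ref{cover}. If one of the curves, say $C_1$, is mobile, we take $P=C_1$ and $Q=C_3+C_4$. Otherwise we take $P=C_1+C_2$ and $Q=C_2+C_3$. In this case $D-P-Q\sim C_4-C_2$ has square $-4$ and $h^0=h^2=0$, so that $h^1=0$ by Riemann--Roch.
\end{proof}

\begin{lemma}\label{A2}
Assume {\rm(H)} and let $D\sim A+B$ with $A,B$ mobile. Then there are no $(-2)$-curves $\Gamma,\Gamma'$ orthogonal to $A$ with $\Gamma\cdot\Gamma'=1$. In particular, if $A^2=0$, each reducible fiber of $|A|$ is the sum of two $(-2)$-curves with intersection number two.
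\end{lemma}

\begin{proof}
Suppose that such curves exist and let $M=A-\Gamma-\Gamma'$. The restriction $H^0(A)\to H^0(\oo_{\Gamma+\Gamma'})=\cc$ is surjective, so $M$ is effective and $h^1(M)=0$. By Lemma \ref{H}(ii) we have $h^1(M+B)\neq0$, hence $M\cdot B=0$ by Lemma \ref{van}. Since $M\cdot\Gamma=1$, the divisor $M$ is non-zero and $0<D\cdot M=A^2$. Thus $M^2=A^2-2\geq0$. By the Hodge index theorem $B^2=0$ and $M\sim kB$ for a positive integer $k$. This gives $1=M\cdot\Gamma=kD\cdot\Gamma\geq2$, a contradiction. The last claim follows from Kodaira's classification of fibers.
\end{proof}

\begin{theorem}\label{three}
Let $X$ be a projective K3 surface and let $D$ be a sum of three non-zero nef divisors. Then $\mu(D)\leq1$, and $\mu(D)=1$ if and only if one of the following holds:
\begin{enumerate}
\item $D$ is of del Pezzo type with $K_Y^2\geq6$ and satisfies $(*)$;
\item $D\sim3(2F+E)$, where $|F|$ is an elliptic fibration without reducible fibers and $E$ is a section which meets every other section.
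\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $D$ is ample and $\mu(D)>0$, so that (H) holds. By Proposition \ref{dp} it is enough to show that $D$ is of del Pezzo type and $D^2\geq12$. By Lemma \ref{H}(iii), either the three summands are mobile or $D\sim F+F'+(F+F')$. In both cases $D\sim P+Q+B$, where $P,Q,B$ are mobile curves, general in their linear systems. Applying Lemma \ref{triple} to all their orderings we obtain
\[
P\cdot Q=P\cdot B=Q\cdot B=m\geq2,
\]
and in particular $D^2\geq12$. If one of the three curves has positive square, then $m=2$ by Lemma \ref{triple}(iv), and Lemma \ref{cover} applies. Otherwise all three are elliptic. By Lemma \ref{triple}(iv) the divisor $B-Q$ is trivial on the general fiber of $|P|$, so it is linearly equivalent to a combination of components of fibers. Since $(B-Q)^2=-2m<0$, some fiber is reducible. By Lemma \ref{A2} it has the form $\Gamma+\Gamma'$ with $\Gamma\cdot\Gamma'=2$. Lemma \ref{four}, applied to $\Gamma,\Gamma',Q,B$, shows that $D$ is of del Pezzo type.

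Assume next that $D\sim N_1+N_2+N_3$ is not ample and $\mu(D)>0$. Then $D$ is mobile, and $D^2>0$ because the class of an elliptic curve belongs to $\BNef(X)$. Let $E$ be a curve with $D\cdot E=0$. By Proposition \ref{nonample}, whenever $D$ is written as a sum of two non-zero nef divisors, $E$ is a fixed component of one of them. Being orthogonal to $E$, that summand has the form $2F+E$. Such a class belongs to $\BNef(X)$, since in a decomposition one summand would be a multiple of $F$, and $F\cdot E>0$. Applying this to $N_i+(D-N_i)$ we get $N_i\sim2F_i+E$ for each $i$. If $F_1\not\sim F_2$, then $N=F_1+F_2+E$ is nef with $N^2>2$, and neither summand of $D\sim N+(N+N_3)$ has the required form. By symmetry all the $F_i$ are linearly equivalent, so $D\sim3(2F+E)$.

It remains to compute $\mu(D)$ for $D\sim3(2F+E)$. This divisor is mobile, being nef, big and divisible. If a fiber is reducible, it has a component disjoint from $6F+3E$, and $\mu(D)=0$ by Proposition \ref{nonample}. Suppose that all fibers are irreducible. Since $D\cdot F=3$, a reducible member of $|D|$ disjoint from $E$ contains a section. Thus $\mu(D)=1$ if $E$ meets every other section. If instead a section $S$ is disjoint from $E$, let $S'$ be its opposite for the group law with origin $E$. Then $S+S'-2E$ is linearly equivalent to a multiple of $F$, and intersecting with $E$ shows that it is $4F$. Hence $D-E-S\sim2F+S'$ has $h^1=0$, and $\mu(D)=0$ by Lemma \ref{koszul}.
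\end{proof}

\begin{corollary}\label{two}
The degree of a minimal generator of $R(X)$ is the class of a $(-2)$-curve, a sum of at most two elements of $\BNef(X)$, or one of the classes in Theorem \ref{three}{\rm(i)} and {\rm(ii)}.
\end{corollary}

There are five del Pezzo surfaces of degree at least six, so there are six types of exceptions. All of them occur: take $\Cl(X)=\pi^*\Cl(Y)$ in (i) and $\Cl(X)=\zz F\oplus\zz E$ in (ii). The class $2(F+F')$ of \cite{ACL} corresponds to $Y=\pp^1\times\pp^1$.

\section{Counting the generators}

\begin{definition}\label{short}
An ample divisor $D$ is \emph{short} if $D\sim C_1+\dots+C_n$, where the $C_i$ are distinct curves with indecomposable classes and one of the following holds:
\begin{enumerate}
\item $n\leq3$ and $C_i\cdot C_j\geq2$ for all $i\neq j$;
\item $n=4$ and the $C_i$ form a special quadruple.
\end{enumerate}
\end{definition}

\begin{theorem}\label{count}
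Let $X$ be a projective K3 surface and let $D$ be an ample divisor which is not short.
\begin{enumerate}
\item Let $[D]\notin\BNef(X)$. Then $\mu(D)=1$ if $D$ is of del Pezzo type and satisfies $(*)$, and $\mu(D)=0$ otherwise.
\item Let $[D]\in\BNef(X)$. The curves $E$ with $2D\cdot E<D^2$ are finitely many $(-2)$-curves $E_1,\dots,E_k$, with $k\geq1$, and
\[
\mu(D)=\begin{cases}
D\cdot E_1+1&\text{if }k=1,\\
1&\text{if }k\geq2\text{ and }E_1\cap\dots\cap E_k\neq\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Sums of two nef divisors}

Part (i) will follow from a more precise statement, which also applies to short classes.

\begin{lemma}\label{split}
Assume {\rm(H)} and that $D$ is not a sum of three non-zero nef divisors. If $D\sim A+B$ with $A,B$ mobile and $A$ decomposable, then $A\sim P+Q$, where $P$ is a $(-2)$-curve, $Q$ is a curve and $P\cdot Q\geq2$.
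\end{lemma}

\begin{proof}
By Lemma \ref{A2} we can assume that $A^2>0$. By Lemma \ref{nef}, $A$ is not a sum of two non-zero effective divisors of non-negative square. Let $P$ be a curve for which $a=A\cdot P$ is minimal. Since $A$ is decomposable, $2a\leq A^2$. Thus $Q=A-P$ satisfies $Q^2\geq P^2$ and $A\cdot Q>0$, so it is effective. It follows that $P^2=-2$ and $P\cdot Q=a+2$. We must show that $Q$ is a $(-2)$-curve or is mobile.

Suppose that $Q$ is neither nef nor a $(-2)$-curve, and let $\Gamma$ be a $(-2)$-curve with $Q\cdot\Gamma=-t<0$. Lemma \ref{refl} gives $A\sim P'+Q'$ with
\[
2\leq P'\cdot Q'=a+2-tA\cdot\Gamma,
\]
so $tA\cdot\Gamma\leq a\leq A\cdot\Gamma$. If $a=0$, then $P$ and $\Gamma$ are orthogonal to $A$ and $P\cdot\Gamma=t$. The Hodge index theorem gives $t=1$, contradicting Lemma \ref{A2}. If $a>0$, then $A$ is ample, $t=1$ and $A\cdot\Gamma=a$. Since $P'^2=2a-2\geq0$, we must have $Q^2=Q'^2=-2$, that is $A^2=2a$. Then $A\cdot Q'=0$, which is absurd.

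Finally, if $Q$ is nef but not mobile, then $A-2F$ is effective for an elliptic curve $F$. Hence $(A-F)^2=A\cdot(A-2F)\geq0$, and $A\sim F+(A-F)$ is a decomposition of the excluded kind.
\end{proof}

\begin{theorem}\label{sum2}
Let $D$ be an ample divisor with $\mu(D)>0$ which is not of del Pezzo type, and let $D\sim A+B$ with $A,B$ nef and non-zero. Up to exchanging $A$ and $B$, one of the following holds:
\begin{enumerate}
\item $A$ and $B$ are indecomposable;
\item $B$ is indecomposable and $A\sim E+Q$, where $E$ is a $(-2)$-curve and $Q$ is a curve with indecomposable class;
\item $A\sim E_1+E_2$ and $B\sim E_3+E_4$, where the $E_i$ form a special quadruple.
\end{enumerate}
In all cases $D$ is short, and in the last two $\mu(D)=1$.
\end{theorem}

\begin{proof}
Condition (H) holds, and $D$ is not a sum of three non-zero nef divisors by Theorem \ref{three}. So $A$ and $B$ are mobile by Lemma \ref{H}(iii). If (i) fails, Lemma \ref{split} allows us to assume that $A\sim E+Q$, where $E$ is a $(-2)$-curve and $Q$ is a curve. By Lemma \ref{triple} we have $\mu(D)=1$, and $E,Q,B$ have pairwise intersections at least two. If $B$ is decomposable too, Lemmas \ref{split} and \ref{four} give (iii).

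Let $B$ be indecomposable and suppose that $Q$ is not. Then $Q$ is mobile, and so is $E+B$. Lemma \ref{split}, applied to $D\sim Q+(E+B)$, gives $Q\sim Q_1+Q_2$. Lemma \ref{four}, applied to $Q_1,Q_2,E$ and a member of $|B|$, shows that $D$ is of del Pezzo type, a contradiction. Thus (ii) holds. In case (i), $D$ is short by Proposition \ref{sd}(v).
\end{proof}

Together with Proposition \ref{dp}, this proves Theorem \ref{count}(i).

\subsection{Elements of the Hilbert basis}

In this subsection the degree of a curve is its intersection number with $D$.

\begin{lemma}\label{hb}
Let $D$ be ample with $[D]\in\BNef(X)$, and let $A$ be effective and non-zero with $2D\cdot A\leq D^2$.
\begin{enumerate}
\item We have $A^2<0$.
\item Assume that $(D-A)^2\geq0$. If $A^2=-2$, or if $A^2=-4$ and no curve has degree one, then $D-A$ is mobile.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=D-A$, so that $D\cdot B>0$ and $B^2\geq A^2$. Claim (i) follows from Lemma \ref{nef}. If $B$ were not nef in (ii), Lemma \ref{refl} would give $D\sim A'+B'$ with $A'^2\geq 0$ and $B'^2\geq0$, again against Lemma \ref{nef}. If $B$ were nef but not mobile, then $D-2F$ would be effective for an elliptic curve $F$, and $F$ would contradict (i).
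\end{proof}

\begin{proof}[Proof of Theorem \ref{count}{\rm(ii)}]
The divisor $D$ is mobile, since an ample class $lF+E$ has $l\geq3$ and does not belong to $\BNef(X)$. As $D$ is not short, it is not a sum of at most two indecomposable classes. By Lemma \ref{hb} the curves of degree at most $D^2/2$ are $(-2)$-curves, so there are finitely many of them. The same lemma shows that $D-E_i$ is mobile for all $i$, because $(D-E_i)^2=D^2-2D\cdot E_i-2\geq 0$. A reducible member of $|D|$ containing no $E_i$ would be the sum of two $(-2)$-curves of degree $D^2/2$, which is excluded. Therefore $k\geq1$ and
\[
V_D=\sum_{i=1}^k s_{E_i}H^0(D-E_i),
\]
and the base locus of $V_D$ is $E_1\cap\dots\cap E_k$. Let $d_1\leq\dots\leq d_k$ be the degrees of $E_1,\dots,E_k$. If $k=1$, then $\mu(D)=h^0(\oo_{E_1}(D))=d_1+1$, since $h^1(D-E_1)=0$.

Let $k\geq2$. It is enough to show that $V_D\supseteq H^0(\ii_p(D))$ for some point $p$. Indeed, then $\mu(D)\leq1$, with equality exactly when $V_D$ has a base point. If $d_1=1$ this is clear, because $V_D$ contains all sections vanishing on $E_1$ and has non-zero image in $H^0(\oo_{E_1}(1))$. So let $d_1\geq2$. By Lemma \ref{koszul} it suffices to find a \emph{good pair}, that is, distinct curves $P,Q\not\sim D$ with $P\cdot Q\leq1$ and $h^1(D-P-Q)=0$.

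For distinct curves $P,Q$ consider the even number $\epsilon(P,Q)=D^2-2D\cdot(P+Q)$. If it is non-negative, then $P,Q$ are $(-2)$-curves with $P\cdot Q\leq1$ by Lemma \ref{hb}(i), and
\[
(D-P-Q)^2=\epsilon(P,Q)-4+2P\cdot Q.
\]
By Lemma \ref{hb}(ii) the pair is good if $\epsilon(P,Q)\geq4$, or if $\epsilon(P,Q)>0$ and $P$ meets $Q$.

Writing $D-E_2$ as a sum of indecomposable classes, we obtain a member $\Delta=C_1+\dots+C_n$ of $|D|$ which contains $E_2$. Here $n\geq3$ and the $C_i$ are curves with indecomposable classes, possibly repeated. Order them so that their degrees are $c_1\leq\dots\leq c_n$.

\emph{Case 1: $n=3$.} If the three curves are distinct, two of them have intersection at most one since $D$ is not short, and they form a good pair. Otherwise $\Delta=2E+C$, where $E$ is one of the $E_i$. Since $D-C$ is not nef, $C$ is not one of the $E_i$, so $E=E_2$. From $-2\leq C^2=D^2-4d_2-8$ we get $\epsilon(E_1,E_2)\geq6$.

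\emph{Case 2: $n\geq4$ and $2c_n\geq D^2$.} The curves $C_1,\dots,C_{n-1}$ are among the $E_i$ and include $E_2$. Thus $d_2+2d_1\leq D^2/2$ and $\epsilon(E_1,E_2)\geq2d_1\geq4$.

\emph{Case 3: $n\geq4$ and $2c_n<D^2$.} All the $C_i$ are among the $E_i$, so $\Delta-C_n$ is nef. Hence $C_1$ meets a curve $C_j\neq C_1$ with $j<n$. We have
\[
2(c_1+c_j)\leq c_1+c_2+c_{n-1}+c_n\leq D^2 .
\]
If one of these inequalities is strict, then $C_1,C_j$ is a good pair. Otherwise $n=4$ and $c_j=c_4$. Then $\epsilon(C_1,C_i)\geq0$, and so $C_1\cdot C_i\leq1$, whenever $C_i\neq C_1$. This gives $c_1=\Delta\cdot C_1\leq1$, contradicting $d_1\geq2$.
\end{proof}

\subsection{Some special cases}

Let $D\sim C_1+\dots+C_n$ be short. If $n=1$, then $\mu(D)=h^0(D)$. If $n=4$, then $D$ is a sum of two elliptic curves and $\mu(D)\leq1$ by Lemma \ref{triple}. We do not know whether equality occurs in this case. For $n=3$ there is the following bound.

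\begin{proposition}
If $D\sim C_1+C_2+C_3$ is short, then $\mu(D)\leq\max\{1,\ell\}$, where $\ell$ is the length of $C_1\cap C_2\cap C_3$.
\end{proposition}

\begin{proof}
Let $Z=C_1\cap C_2$, let $s=s_{C_3}|_Z$ and let $T$ be as in Lemma \ref{res}. By Lemma \ref{koszul}, $\mu(D)$ is at most the codimension of $sT$ in $\oo_Z$. If $s$ is a unit, this is one. Otherwise the annihilator of $s$ is a non-zero ideal, so it is not contained in $T$, and $sT=s\oo_Z$ has codimension $\ell$.
\end{proof}

\begin{example}
Let $\Cl(X)$ be generated by two elliptic curves with $F\cdot F'=m\geq3$, as in \cite{AHL}. The class $D=F+F'$ has no other decomposition, so $\dim V_D=4$ and $\mu(D)=m-2$. Thus the number two in Corollary \ref{two} cannot be lowered, even allowing exceptions of bounded square. This also shows that short classes with $n=2$ must be excluded from Theorem \ref{count}. The same holds for $n=3$: on a very general surface with Picard lattice $S_{4,1,1}$, the three $(-2)$-curves have no common point and their sum is the degree of a generator \cite[\S 3.4]{ACL}.
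\end{example}

\begin{example}\label{lines}
Consider the smooth quartic surfaces with a plane section $H=L_1+\dots+L_4$ consisting of four lines, the family $\mathcal F_{10}$ of \cite{ACR}. The lines span a lattice of discriminant $-27$. They are concurrent on the quartics $x_0x_3^3+f_4(x_0,x_1,x_2)=0$, whose very general member has Picard lattice $U(3)\oplus A_2$ \cite{AS}. So the lines generate $\Cl(X)$ for such a surface. By specialization the same holds for a very general member of the whole family, on which they are not concurrent.

A class $x=\sum a_iL_i$ has $H\cdot x=\sum a_i$ and $x^2=(\sum a_i)^2-3\sum a_i^2$. It follows that on both surfaces the $L_i$ are the only curves of degree at most two. Hence $V_H$ is spanned by the linear forms vanishing on some $L_i$, so $\mu(H)=1$ on the first surface and $\mu(H)=0$ on the second. The Picard lattice therefore does not determine the degrees of the generators.
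\end{example}

\section{K3 surfaces of Picard number three}\label{rank3}

Generating degrees for the Mori dream K3 surfaces of Picard number three are listed in \cite[Table 3]{ACL}, where a star marks the thirty degrees whose necessity is left open. We follow the arXiv version of that paper and use its coordinates, its lists of $(-2)$-curves and its Hilbert bases of the effective cones. The data we need are collected in Section \ref{tables}.

\begin{theorem}\label{stars}
Let $X$ be a Mori dream K3 surface of Picard number three and let $[D]$ be a starred degree.
\begin{enumerate}
\item If $\Cl(X)$ is $S_6$, $S_{1,4,1}$ or $S_{1,5,1}$ {\rm(}eight degrees{\rm)}, then $\mu(D)=1$.
\item If $\Cl(X)$ is $S_{1,9,1}$ or $S_{1,1,8}$ {\rm(}fourteen degrees{\rm)}, then $\mu(D)=0$.
\item If $\Cl(X)$ is $S_{10,1,1}$ {\rm(}eight degrees{\rm)}, then $D\sim h+E+E'$, where $h^2=2$ and $E+E'$ is a fiber of an elliptic fibration. We have $\mu(D)=1$ if $E\cap E'$ is a fiber of $\varphi_h$, and $\mu(D)=0$ otherwise. The second alternative holds for very general $X$.
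\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each $D$ is primitive and orthogonal to two $(-2)$-curves with $\Gamma\cdot\Gamma'=1$, see Table 1. It is nef and big and has even intersection with every class, so it is mobile. A member of $|D|$ disjoint from $\Gamma$ does not contain $\Gamma'$, so it is disjoint from both curves. Its components then have classes in $\zz[D]$, so it is a curve. Proposition \ref{nonample} gives $\mu(D)=1$.

(ii) The classes $h_i$ in Table 2 are indecomposable, of square $4$ for $S_{1,9,1}$ and $6$ for $S_{1,1,8}$. They are very ample by Proposition \ref{sd}(v), since $h_i-C$ would be effective if $C$ were a $(-2)$-curve orthogonal to $h_i$ or an elliptic curve with $h_i\cdot C=2$. For a $(-2)$-curve $E$, the space $H^0(h_i)$ maps isomorphically onto a subspace $W_i$ of $H^0(\oo_E(h_i))$. To prove $\mu(D)=0$ it is enough to show that $V_D$ surjects onto $H^0(\oo_E(D))$.

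Let $\Sigma_d=H^0(\pp^1,\oo(d))$. If $W\subseteq\Sigma_d$ is base point free of codimension $c$, then $W\Sigma_e=\Sigma_{d+e}$ for $e\geq c$. Indeed, the kernel of $W\otimes\oo\to\oo(d)$ is a sum of $d-c$ negative line bundles of total degree $-d$, so each has degree at least $-c-1$.

For $S_{1,9,1}$ we have $D\sim h_i+h_j+tE$, with $t\in\{0,1,2\}$ and $h_i\cdot E=h_j\cdot E=4$. The spaces $H^0(h_i+E)$ and $H^0(h_j+E)$ restrict onto $\Sigma_2$, and $W_i,W_j$ are hyperplanes of $\Sigma_4$. For $t=2$ we use $\Sigma_2\Sigma_2=\Sigma_4$, and for $t=1$ we use $W_i\Sigma_2=\Sigma_6$. For $t=0$, let $\lambda$ be a functional on $\Sigma_8$ which vanishes on $W_iW_j$. The bilinear form $\lambda(xy)$ on $\Sigma_4$ has rank at most two. By Sylvester's theorem on binary forms, $\lambda$ factors through the restriction to a subscheme of length two. As $W_i$ and $W_j$ are very ample, $\lambda=0$.

For $S_{1,1,8}$, four of the degrees have the form $h_i+h_j$ with $h_i\cdot E=6$ and $h_j\cdot E=4$. Then $W_j=\Sigma_4$ and $W_i$ has codimension two in $\Sigma_6$, so $W_iW_j=\Sigma_{10}$. The fifth degree is $D\sim h_1+h_4$. Let $Z$ be the intersection of general members of $|h_1|$ and $|h_2|$, a set of eight points. The class $D-h_1-h_2=h_4-h_2$ has square $-4$ and $h^0=h^2=0$, so $V_D\supseteq H^0(\ii_Z(D))$ by Lemma \ref{koszul}. Since $h_1+h_2-h_4=(0,1,0)$ is the class of a $(-2)$-curve, sequence \eqref{kos} gives $h^0(\ii_Z(h_4))=0$. It also gives $h^0(\ii_Z(h_1))=1$. Thus $H^0(h_1)|_Z$ and $H^0(h_4)|_Z$ have dimensions four and five. The set $Z$ is a general hyperplane section of a curve, so its monodromy group is the full symmetric group \cite[III.1]{ACGH}. Hence any four of its points impose independent conditions on $|h_1|$, and any five on $|h_4|$. Given $z\in Z$, divide the other points into groups of three and four. We obtain an element of $H^0(h_1)H^0(h_4)$ which vanishes on $Z\setminus\{z\}$ but not at $z$. So $V_D|_Z=\oo_Z$ and $\mu(D)=0$.

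(iii) The class $h$ is indecomposable and ample. In each case of Table 3 the classes $h,E,E'$ form a basis of $\Cl(X)$, with $h\cdot E=4$, $h\cdot E'=6$ and $E\cdot E'=2$. Put $F=E+E'$. A curve $C$ with $F\cdot C>0$ has $F\cdot C\geq10$ and $h\cdot C\geq2$, so $2D\cdot C>22=D^2$. Thus every reducible member of $|D|$ contains $E$, $E'$ or a fiber of $|F|$. For $Z=E\cap E'$ this gives $V_D|_Z=H^0(h)|_Z$ up to a unit. Moreover $V_D\supseteq H^0(\ii_Z(D))$, and $H^0(D)|_Z=\oo_Z$ by \eqref{kos}. Therefore
\[
\mu(D)=2-\dim H^0(h)|_Z,
\]
which is the stated criterion.

The K3 surfaces polarized by a given lattice of rank three form an irreducible family \cite{Do}, and $\dim H^0(h)|_Z=2$ is an open condition. So one example is enough, and we obtain it by deformation. By \cite[Chapter 14, Corollary 3.1]{Hu} there is a K3 surface $X_0$ whose Picard lattice has a basis $N,\Gamma_1,\Gamma_2,\Gamma_3$ with
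\[
N^2=0,\quad \Gamma_i^2=-2,\quad \Gamma_i\cdot\Gamma_j=1\ (i\neq j),\quad (N\cdot\Gamma_1,N\cdot\Gamma_2,N\cdot\Gamma_3)=(2,3,5).
\]
Up to sign and reflections, the $\Gamma_i$ are the components of a fiber $F$ of an elliptic fibration, which has no other reducible fiber. The effective class $N$ is nef. Indeed, a $(-2)$-curve $\delta$ with $N\cdot\delta<0$ would have $F\cdot\delta\geq10=F\cdot N$. The effective class $N-\delta$ would then be orthogonal to $F$, of square $-2N\cdot\delta-2\geq0$. So it would be a multiple of $F$ with $N\cdot(N-\delta)=1$, which is impossible.

Thus $N$ is an elliptic class and $h=N+\Gamma_1$ is mobile. The scheme $Z_0=(\Gamma_1+\Gamma_2)\cap\Gamma_3$ has length two, and a general member of $\Gamma_1+|N|$ cuts on it the reduced point $\Gamma_1\cap\Gamma_3$. Hence $\dim H^0(h)|_{Z_0}=2$. The classes $h,\Gamma_1+\Gamma_2,\Gamma_3$ span a primitive sublattice and have the same intersection matrix as $h,E,E'$. They have $h^1=0$, so their sections extend to the small deformations of $X_0$ which preserve this sublattice. A very general such deformation is the required example.
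\end{proof}

\section{Tables}\label{tables}

In the coordinates of \cite{ACL}, the square of $(a,b,c)$ in $S_6$ is $14a^2-2b^2-2c^2-2ac+2bc$. In $S_{k,l,m}$ it is $-2x^2-2y^2-2z^2+2xz+4yz$, where $(x,y,z)=(ka,lb,mc)$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\Cl(X)$&$D$&$\Gamma$&$\Gamma'$\\ \hline\hline
$S_6$&$(3,-1,-2)$&$(0,-1,0)$&$(0,0,-1)$\\
&$(19,23,46)$&$(0,-1,0)$&$(2,3,5)$\\
&$(25,65,42)$&$(1,3,1)$&$(2,5,4)$\\
&$(41,89,90)$&$(2,5,4)$&$(3,6,7)$\\ \hline
$S_{1,4,1}$&$(8,3,16)$&$(1,0,0)$&$(0,0,1)$\\
&$(24,29,80)$&$(0,1,3)$&$(3,3,8)$\\ \hline
$S_{1,5,1}$&$(10,3,20)$&$(1,0,0)$&$(0,0,1)$\\
&$(190,197,680)$&$(5,6,21)$&$(16,16,55)$\\ \hline
\end{tabular}

\smallskip
{\sc Table 1.} Starred degrees which are necessary.

\bigskip
\begin{tabular}{|c|l|c|c|}
\hline
$\Cl(X)$&Classes $h_i$&$D$&$E$\\ \hline\hline
$S_{1,9,1}$&$h_1=(1,1,7)$&$h_1+h_2+tE$&$(0,1,8)$\\
&$h_2=(2,3,21)$&$h_1+h_3+tE$&$(2,1,6)$\\
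&$h_3=(3,3,20)$&$h_2+h_3+tE$&$(4,5,34)$\\ \hline
$S_{1,1,8}$&$h_1=(1,6,1)$&$h_1+h_2$&$(1,0,0)$\\
&$h_2=(2,5,1)$&$h_3+h_1$&$(0,7,1)$\\
&$h_3=(2,11,2)$&$h_4+h_2$&$(3,4,1)$\\
&$h_4=(3,10,2)$&$h_4+h_3$&$(3,16,3)$\\
&&$h_1+h_4$&\\ \hline
\end{tabular}

\smallskip
{\sc Table 2.} Starred degrees which are not necessary ($t=0,1,2$).

\bigskip
\begin{tabular}{|c|c|}
\hline
$E$&$E'$\\ \hline\hline
$(0,0,1)$&$(0,1,0)$ or $(2,15,24)$\\
$(1,9,10)$&$(0,1,0)$ or $(4,33,42)$\\
$(3,23,34)$&$(2,15,24)$ or $(6,47,66)$\\
$(4,32,43)$&$(4,33,42)$ or $(6,47,66)$\\ \hline
\end{tabular}

\smallskip
{\sc Table 3.} Starred degrees $h+E+E'$ for $S_{10,1,1}$, with $h=(1,8,11)$.
\end{center}

\end{document}
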